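\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\bbox}{\hfill\rule{0.1in}{0.1in}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dis}{\mathrm{dis}}
\newenvironment{open}{\par\medskip\noindent\textbf{Open question. }}{\par\medskip}

\begin{document}
\title{The Approximation Threshold of Maximum Clique in Multiple Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
A $t$-interval graph is an intersection graph of unions of $t$ intervals. Francis, Gon\c{c}alves and Ochem proved that MAXIMUM CLIQUE is APX-complete in these graphs for $t\ge 2$, gave a $t$-approximation algorithm, and asked for the best achievable ratio. We show that their ratio is asymptotically optimal, including its leading constant. For every $\varepsilon>0$ and every sufficiently large fixed $t$, MAXIMUM CLIQUE is NP-hard to approximate within $(1-\varepsilon)t$, even in unit $t$-track graphs given with a representation. This statement uses the recently announced Unique Games Theorem. Without that theorem, the same proof gives NP-hardness within $(2-\sqrt2-\varepsilon)t$. We also prove that MAXIMUM CLIQUE is APX-complete for unit 2-interval graphs, where only NP-completeness was known.
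\end{abstract}

\section{Introduction}

A graph is a \emph{$t$-interval graph} if its vertices can be assigned unions of $t$ closed real intervals so that two vertices are adjacent exactly when their sets meet~\cite{TrotHar}. It is a \emph{$t$-track graph} if this can be done on $t$ disjoint lines, with one interval per vertex on each line. Using arcs of one circle, or of $t$ circles, gives the \emph{$t$-circular interval} and \emph{$t$-circular track} graphs. Each of these four classes has a \emph{unit} subclass, in which all lengths are equal. The unit $t$-track graphs are contained in all eight classes, so a lower bound for them holds for all the others.

Butman et al.~\cite{Butman} proved that MAXIMUM CLIQUE is NP-complete in 3-interval graphs, and approximated it within $(t^2-t+1)/2$ in $t$-interval graphs. Kammer, Tholey and Voepel~\cite{Kammer} lowered the ratio to $4t$. Francis, Gon\c{c}alves and Ochem~\cite{FGO} lowered it to $t$, in all eight classes and with vertex weights. These algorithms take a representation as input. Francis et al.\ also proved APX-completeness for 2-interval, unit 3-interval, 3-track and unit 4-track graphs, and NP-completeness for unit 2-interval and unit 3-track graphs. The result on 3-track graphs was found independently by Jiang~\cite{Jiang}.

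As far as we know, APX-hardness has remained the best lower bound stated for fixed $t$. A bound $\Omega(t^{1-\varepsilon})$ is derived in~\cite{FGO} from Zuckerman's theorem~\cite{Zuckerman}, but that argument takes $t$ to be the number of vertices. It therefore does not apply to algorithms that run in polynomial time for each fixed $t$. Two of the questions raised in~\cite{FGO} are the following.
\begin{itemize}
\item Can the ratio $t$ be improved?
\item Does MAXIMUM CLIQUE have a PTAS in unit 2-interval graphs?
\end{itemize}
In Section~\ref{sec:main} we show that, unless P${}={}$NP, the ratio $t$ can be improved by at most a factor $1-o(1)$, even in unit $t$-track graphs. This sharp bound comes from a reduction from unique games, whose NP-hardness is proved in the recent preprint~\cite{UGT}. The same reduction applied to 2-to-1 games relies only on published results, and gives the lower bound $(2-\sqrt2-o(1))t$. This already shows that the best ratio is $\Theta(t)$. In Section~\ref{sec:u2i} we answer the second question by proving APX-completeness. Section~\ref{sec:concl} lists what remains open.

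\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$. A graph is a unit $t$-track graph exactly when it is the union of at most $t$ unit interval graphs. This class is closed under taking induced subgraphs and disjoint unions, and under replacing a vertex by pairwise adjacent twins.

A \emph{$d$-to-1 game} with alphabet size $R$ is a bipartite multigraph with sides $U$ and $W$, together with a rational probability distribution on its edges. Each edge $e=uw$, with $u\in U$ and $w\in W$, carries a map $\pi_e:[dR]\to[R]$ under which every element has $d$ preimages. A labeling $\sigma$ satisfies $e$ if $\pi_e(\sigma(u))=\sigma(w)$. The \emph{value} of the game is the maximum, over all labelings, of the probability that a random edge is satisfied. We say that \emph{$d$-to-1 games are hard} if for every $\eta>0$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\eta$ from value at most $\eta$. The case $d=1$ is Khot's Unique Games Conjecture~\cite{Khot}.

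\begin{theorem}\label{thm:games}
2-to-1 games are hard~\cite{KMS17,DKKMS,BKS,KMS23}, and 1-to-1 games are hard~\cite[Theorem~1.1]{UGT}.
\end{theorem}

Let $\mu_q$ be the law of a subset $T\subseteq[R]$ that contains each element independently with probability $q$. The functions
\[
\chi_Q(T)=\prod_{i\in Q}\frac{\mathbf 1[i\in T]-q}{\sqrt{q(1-q)}},\qquad Q\subseteq[R],
\]
form an orthonormal basis for $\mu_q$. For a family $\cA$ of subsets of $[R]$, let $\widehat\cA(Q)$ be the coefficients of its indicator function in this basis. A coordinate $i$ is \emph{$(\Delta,\tau)$-influential} for $\cA$ if $\sum_{Q\ni i,\,|Q|\le\Delta}\widehat\cA(Q)^2\ge\tau$.

For $q<1/2$, let $\nu_q$ be the law of a pair $(T,T')$ in which each element independently lies in $T$ only, in $T'$ only, or in neither, with probabilities $q$, $q$ and $1-2q$. We put $\dis(\cA)=\nu_q(\cA\times\cA)$. We need two known inequalities.

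\begin{theorem}[\cite{DMR,Borell}]\label{thm:inv}
For every rational $q\in(0,1/2)$ there is a constant $C$ with the following property. For every $\alpha\in(0,1)$ there are $\Delta$ and $\tau>0$, independent of $R$, such that $\nu_q(\cA\times\cB)\ge\alpha^C/2$ whenever $\cA$ and $\cB$ have $\mu_q$-measure at least $\alpha$ and no $(\Delta,\tau)$-influential coordinate.
\end{theorem}

This is the following special case of Theorem~3.1 of Dinur, Mossel and Regev~\cite{DMR}. View a $q$-biased bit as a function of a uniform element of a finite set. One coordinate of $\nu_q$ then becomes a symmetric Markov operator whose nontrivial eigenvalues are $0$ and $-\rho$, where $\rho=q/(1-q)<1$. Their theorem bounds $\nu_q(\cA\times\cB)$ from below, up to any prescribed additive error, by the probability that two $\rho$-correlated Gaussians lie in opposite half-lines of measure $\alpha$. By Borell's reverse hypercontractive inequality~\cite{Borell}, this probability is at least $\alpha^{2/(1-\rho)}$.

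\begin{theorem}[{\cite[Chapter~10]{ODonnell}}]\label{thm:hyper}
Let $0<b<1$, $s>2$ and $|\rho|\le\min(b,1-b)/s$. Let $T'$ and $T''$ have law $\mu_b$, and suppose that the pairs $(\mathbf 1[i\in T'],\mathbf 1[i\in T''])$ are independent and have correlation $\rho$. Then every family $\cB$ satisfies $\Pr[T',T''\in\cB]\le\mu_b(\cB)^{2-2/s}$.
\end{theorem}

Indeed, the probability is at most $\sum_Q|\rho|^{|Q|}\widehat\cB(Q)^2$, and the General Hypercontractivity Theorem of~\cite{ODonnell} bounds this sum by $\|\mathbf 1_\cB\|_{s/(s-1)}^2$.

\section{Inapproximability in unit $t$-track graphs}
\label{sec:main}

The vertices of our graphs are divided into a constant number of types. A fixed structure, called a template, tells which pairs of types are completely joined. The instance of the hard problem is encoded between the remaining pairs.

A \emph{layer} on a set $V$ is a partition of $V$ into \emph{groups}, together with a sign $+$ or $-$ for each element. The layer \emph{splits} a pair if its two elements are in the same group and have opposite signs. The next structural theorem provides the template.

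\begin{theorem}\label{thm:template}
For every sufficiently large prime $\ell$ there are a set $V$ of size $N=\ell^3-1$, a unit $t_0$-track graph $H$ on $V$, and $r$ layers on $V$, such that:
\begin{itemize}
\item[(T1)] no two elements are in a common group in more than one layer;
\item[(T2)] two distinct elements are non-adjacent in $H$ if and only if some layer splits them;
\item[(T3)] every $X\subseteq V$ with $|X|>k$ has a subset $Y$ such that more than $L|Y|$ layers split a pair of $Y$.
\end{itemize}
Here $t_0=(1+o(1))\ell^2$, $r=O(\ell^{2-1/20})$, $k=(1/2+o(1))\ell$ and $L=\ell^{1/100}$.
\end{theorem}

An \emph{$M$-tag} is a pair $(\varphi,A)$, where $\varphi$ comes from a finite index set and $\emptyset\ne A\subseteq[M]$. Two tags $(\varphi,A)$ and $(\varphi',A')$ \emph{clash} if $\varphi=\varphi'$ and $A\cap A'=\emptyset$. A set of tags is \emph{consistent} if no two of its members clash. An \emph{$M$-system} consists of a distribution on a finite set of \emph{centers} and, for each center $z$, a distribution on $M$-tags. All probabilities are rational and are listed explicitly. For a set $P$ of tags, $P(z)$ denotes the probability that a tag drawn for $z$ lies in $P$.

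\begin{theorem}\label{thm:systems}
Suppose that $d$-to-1 games are hard, and let $0<p<1-2^{-1/d}$. There is a positive integer $M_0$ such that, for every fixed positive multiple $M$ of $M_0$ and every fixed $r$, it is NP-hard to distinguish between the following two kinds of $M$-systems.
\begin{itemize}
\item Yes: some consistent set $P$ has $\E_z[P(z)^r]\ge p$.
\item No: every consistent set $P$ has $\Pr_z[P(z)\ge0.98]\le\exp(-M^{1/5})$.
\end{itemize}
\end{theorem}

The rate of decay in the No case is essential. Each layer will cost $M+2$ tracks, while the error has to survive a union bound over all pairs of types. These two theorems give our main result.

\begin{theorem}\label{thm:main}
Suppose that $d$-to-1 games are hard. For every $\varepsilon>0$ and every sufficiently large fixed $t$, it is NP-hard to approximate MAXIMUM CLIQUE within $(2-2^{1-1/d}-\varepsilon)t$ in unit $t$-track graphs, even when a representation is given. By Theorem~\ref{thm:games}, the problem is thus NP-hard to approximate
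\begin{itemize}
\item within $(2-\sqrt2-\varepsilon)t$, by taking $d=2$, and
\item within $(1-\varepsilon)t$, by taking $d=1$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $0<p<1-2^{-1/d}$ and a large prime $\ell$, and take the template of Theorem~\ref{thm:template}. Put $M=M_0\lceil\ln^6\ell\rceil$ and $\delta=\exp(-M^{1/5})$, so that $N^3\delta=o(1)$. None of these objects depends on the input.

Given an $M$-system, we define a weighted graph $G$. Its vertices are the tuples $(x,z,\xi_1,\ldots,\xi_r)$, where $x\in V$ is the \emph{type}, $z$ is a center, and the $\xi_i$ are tags. The weight of this vertex is $\Pr[z]\prod_i\Pr[\xi_i\mid z]$, so each type has total weight 1. Two vertices are non-adjacent if and only if, for some $i$, layer $i$ splits their types and their $i$th tags clash. Since $r$ is fixed, $G$ can be built in polynomial time.

\medskip\noindent\emph{Representation.}
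On $t_0$ tracks, give each vertex the intervals of its type in $H$. By (T2), two vertices meet on these tracks exactly when no layer splits their types.

For each layer $i$ we add $M+2$ tracks. Identify the indices $\varphi$ with distinct rationals in $[0,1]$. For a vertex with $i$th tag $(\varphi,A)$, put
\[
\begin{array}{lll}
a_j=\frac12\mathbf 1[j\in A], & \quad b_j=1-\frac12\mathbf 1[j\in A] & \quad\text{for } j\in[M],\\[2pt]
a_{M+1}=b_{M+1}=\varphi, & \quad a_{M+2}=b_{M+2}=1-\varphi. &
\end{array}
\]
On the $j$th new track, the vertex gets $[a_j-1,a_j]$ if its type has sign $+$ in layer $i$, and $[b_j,b_j+1]$ otherwise. This interval is translated by $4g$ if the type is in the $g$th group. Thus intervals from different groups are disjoint.

Consider, in one group, a positive vertex with tag $(\varphi,A)$ and a negative vertex with tag $(\varphi',A')$. They meet on track $j\le M$ exactly when $j\in A\cap A'$. They meet on track $M+1$ exactly when $\varphi\ge\varphi'$, and on track $M+2$ exactly when $\varphi\le\varphi'$. To make these last two inequalities strict, we finally move all negative intervals on tracks $M+1$ and $M+2$ to the right, by a positive amount smaller than 1 and than every gap between two indices. The two vertices are now disjoint on all $M+2$ tracks exactly when their tags clash. By (T1), they do not meet on the tracks of any other layer. Hence we have represented $G$ with unit intervals on
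\[
t_0+r(M+2)=(1+o(1))\ell^2
\]
tracks.

\medskip\noindent\emph{The Yes case.}
The vertices whose tags all lie in $P$ form a clique. Its weight is $N\,\E_z[P(z)^r]\ge pN$.

\medskip\noindent\emph{The No case.}
Let $K$ be a clique, and let $P_{x,i}$ be the set of $i$th tags of its vertices of type $x$. The weight of $K$ is at most
\begin{equation}\label{eq:weight}
\E_z\Big[\sum_{x\in V}\prod_{i=1}^rP_{x,i}(z)\Big].
\end{equation}
If layer $i$ splits $xy$, then no tag of $P_{x,i}$ clashes with a tag of $P_{y,i}$. In particular $P_{x,i}\cap P_{y,i}$ is consistent. Call $z$ \emph{exceptional} if there are a layer $i$ and a pair $xy$ split by it such that $P_{x,i}(z)\ge0.99$ and $P_{y,i}(z)\ge0.99$. In that case $(P_{x,i}\cap P_{y,i})(z)\ge0.98$. So a random center is exceptional with probability at most $N^2\delta$.

Fix a center $z$ that is not exceptional. Let $B_x=\{i:P_{x,i}(z)<0.99\}$ and $X=\{x:|B_x|\le L\}$. Suppose that $|X|>k$, and take $Y\subseteq X$ as in (T3). The set $\bigcup_{x\in Y}B_x$ has size at most $L|Y|$, so some layer outside it splits a pair of $Y$. This makes $z$ exceptional, a contradiction. Hence $|X|\le k$, and the sum in (\ref{eq:weight}) is at most $k+0.99^LN$. For large $\ell$, the weight of $K$ is therefore at most
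\[
k+0.99^LN+N^3\delta\le k+1 .
\]

\noindent\emph{Conclusion.}
Let $n=|V(G)|$. Replace each vertex of weight $w$ by $\lfloor nw\rfloor$ adjacent twins. The resulting unweighted graph has clique number at least $n(pN-1)$ in the Yes case, and at most $n(k+1)$ in the No case. The ratio of these bounds is $(2p-o(1))\ell^2$.

For any fixed $\gamma>0$ and all large $t$, the prime number theorem gives a prime $\ell$ with $(1-2\gamma)t\le\ell^2\le(1-\gamma)t$. Our graphs then need at most $t$ tracks. Taking $\gamma$ small and $p$ close to $1-2^{-1/d}$ finishes the proof.\bbox
\end{proof}

Theorem~\ref{thm:template} is proved in Sections~\ref{sec:color} and~\ref{sec:template}, and Theorem~\ref{thm:systems} in Sections~\ref{sec:families} and~\ref{sec:systems}.

\subsection{Decomposing a complete graph into powers of cycles}
\label{sec:color}

A \emph{$\kappa$-path graph} is a graph whose vertices have distinct integer positions, two vertices being adjacent when their positions differ by at most $\kappa$. These are unit interval graphs, and they are closed under induced subgraphs and disjoint unions. Their degree can be about twice their clique number, and we need this factor 2 to reach the constant in Theorem~\ref{thm:main}.

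Let $\ell=2\kappa+1$ be a large prime, $V=\mathbb Z_{\ell^3}\setminus\{0\}$ and $S=\{\pm1,\ldots,\pm\kappa\}$. We use a group splitting of the kind studied by Stein~\cite{Stein}. Put
\[
\Gamma_1=\{v\in V:v\equiv1\bmod\ell\},\qquad
\Gamma_2=\{v\in V:v\equiv\ell\bmod\ell^2\}.
\]
These sets have sizes $\ell^2$ and $\ell$. The set $S$ contains each nonzero residue modulo $\ell$ once. Hence every element not divisible by $\ell^2$ can be written uniquely as $iv$, with $i\in S$ and $v\in\Gamma_1\cup\Gamma_2$. Give a pair $xy$ of $V$ the \emph{color} $v$ if $x-y\in vS$. The remaining pairs form disjoint cliques of size at most $\ell$. We divide them into $\ell$ matchings, each with a new color.

Let $G_c$ be the graph on $V$ formed by the pairs of color $c$. For $v\in\Gamma_1\cup\Gamma_2$, the graph $G_v$ is the union of the $\kappa$th powers of the disjoint cycles $(x,x+v,x+2v,\ldots)$, with the vertex 0 deleted. These cycles have length at least $\ell^2$.

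\begin{lemma}\label{lem:colors}
The coloring has the following properties.
\begin{itemize}
\item[(a)] Each $G_c$ is the union of two $\kappa$-path graphs.
\item[(b)] Any union of graphs $G_c$ is a unit $(\ell^2+3\ell+1)$-track graph.
\item[(c)] For $x,y\in V$ and colors $c\ne c'$, at most two elements are adjacent both to $x$ in $G_c$ and to $y$ in $G_{c'}$.
\item[(d)] For each $c$ there are $O(\log\ell)$ partitions of $V$ into cliques of $G_c$ such that every edge of $G_c$ lies in one of these cliques.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A matching is a $\kappa$-path graph. For the other colors, cut each cycle at one place to get the first graph, and at an opposite place to get the second. No edge passes over both cuts.

(b) Each matching takes one track, and each color of $\Gamma_2$ takes two. For $v\in\Gamma_1$, use one track for the $\kappa$th power of the path $(v,2v,\ldots,(\ell^3-1)v)$. The edges of $G_v$ that this misses lie in $G_v[vS]$, which is a $\kappa$-path graph. The sets $vS$ are pairwise disjoint, so one more track holds all the graphs $G_v[vS]$ that we need.

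(c) This is clear if one of the colors is a matching. Otherwise we count the solutions $i,i'\in S$ of $x+ic=y+i'c'$. If $c\in\Gamma_1$ and $c'\in\Gamma_2$, reducing modulo $\ell$ determines $i$, and the opposite case is symmetric. If both colors are in $\Gamma_1$, or both in $\Gamma_2$, reducing modulo $\ell$ or $\ell^2$ determines $i-i'$ modulo $\ell$. Since $|i-i'|<\ell$, the integer $i-i'$ takes at most two values. Two solutions $(i,i')$ and $(j,j')$ with $i-i'=j-j'$ satisfy $(i-j)(c-c')=0$. As $i-j$ is either zero or a unit, they are equal.

(d) By (a), it suffices to treat a $\kappa$-path graph. Write each position as $(\kappa+1)a+b$ with $0\le b\le\kappa$. The first partition groups the vertices by the value of $a$. The remaining edges join $(a,b)$ to $(a+1,b')$, for all $b'<b$. Write $b$ and $b'$ in binary with $\lceil\log_2(\kappa+1)\rceil$ digits. Fix a parity and a length $j\ge0$. For each $a$ of this parity and each word $\omega$ of length $j$, the set
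\[
\{(a,b):b\text{ starts with }\omega1\}\cup\{(a+1,b'):b'\text{ starts with }\omega0\}
\]
is a clique. These cliques are disjoint, and we complete them to a partition with singletons. Each remaining edge is covered by taking for $\omega$ the longest common prefix of $b$ and $b'$.\bbox
\end{proof}

Put $Z=\lceil\ell^{1/16}\rceil$. Call a nonempty set $Y\subseteq V$ \emph{rich} if its pairs have at least $Z|Y|$ different colors.

\begin{lemma}\label{lem:rich}
If $X\subseteq V$ has no rich subset, then $|X|\le\kappa+O(\ell^{3/4})$.
\end{lemma}

\begin{proof}
Say that $x\notin W$ \emph{sees} the colors of the pairs $xw$ with $w\in W$. We first show the following.
\begin{quote}
$(*)$ For every $W\subseteq X$ of size $n\ge1$, all but at most $10n^6$ elements of $X$ lie outside $W$ and see at most $2Z$ colors in $W$.
\end{quote}
Start with $Y=W$. As long as some $x\in X\setminus Y$ sees in $W$ at least $2Z$ colors that do not occur inside $Y$, add it to $Y$. After $n$ steps, $Y$ would be rich. So the process stops with $|Y|<2n$, and the set $B$ of colors inside $Y$ has size at most $2n^2$. By Lemma~\ref{lem:colors}(c), at most $2n^2|B|^2\le8n^6$ elements see two different colors of $B$ in $W$. Every other element of $X\setminus Y$ sees at most one color in $B$ and at most $2Z-1$ colors outside $B$. This proves $(*)$.

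Put $n_1=6Z+1$ and $n_0=4Zn_1$. Since $n_0^6=O(\ell^{3/4})$, we may assume that $|X|>10n_0^6$. Apply $(*)$ to any $n_0$ elements of $X$. Some $x$ sees at most $2Z$ colors there, so it sees some color $c$ at least $2n_1$ times. This color is not a matching. At least $n_1$ of these neighbors lie on the same side of $x$ on its cycle of color $c$. So $X$ contains a set $W_1$ of size $n_1$ inside a block of $\kappa$ consecutive positions of this cycle.

Let $W\subseteq X$ be any clique of $G_c$ of size $n_1$. By Lemma~\ref{lem:colors}(c), applied with some $y\in W$, an element outside $W$ sees each color $c'\ne c$ at most three times in $W$. Since $n_1>3\cdot2Z$, statement $(*)$ shows that all but $10n_1^6$ elements of $X$ have a $G_c$-neighbor in $W$.

Take $W=W_1$. Then all but $10n_1^6$ elements of $X$ lie on an arc made of three blocks of $\kappa$ positions, with $W_1$ in the middle block. In the first block that contains at least $n_1$ elements of $X$, let $W_2$ consist of the first $n_1$ of them. At most $2n_1$ elements of $X$ lie on the arc up to the last element of $W_2$. Since the cycle is longer than $4\kappa$, at most $\kappa$ later elements of the arc have a $G_c$-neighbor in $W_2$. Taking $W=W_2$ now gives $|X|\le\kappa+2n_1+20n_1^6$.\bbox
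\end{proof}

\subsection{The template}
\label{sec:template}

\begin{proof}[of Theorem~\ref{thm:template}]
Make each of the $\ell^2+2\ell$ colors \emph{active} with probability $\beta=\ell^{-1/20}$. Each active color gives one layer. Its partition is chosen uniformly among those of Lemma~\ref{lem:colors}(d), and its signs are uniform. All these choices are independent. Define $H$ by (T2). Two elements can share a group only in the layer of the color of their pair, so (T1) holds. By Markov's inequality, $r\le2\beta(\ell^2+2\ell)$ with probability at least $1/2$.

Let $Y$ be a rich set of size $n$, and fix $Zn$ pairs of $Y$ with different colors. These pairs are split independently, each with probability $\Omega(\beta/\log\ell)$, and no layer splits two of them. Since $Z\beta\ge\ell^{1/80}$, the expected number of split pairs among them is at least $2Ln$ for large $\ell$. By the Chernoff bound, this number is at most $Ln$ with probability at most $e^{-Ln/4}$. Moreover $\sum_{n\ge1}\ell^{3n}e^{-Ln/4}=o(1)$. So we can fix an outcome in which $r=O(\beta\ell^2)$ and, for every rich set $Y$, more than $L|Y|$ layers split a pair of $Y$. Lemma~\ref{lem:rich} then gives (T3) with $k=\kappa+O(\ell^{3/4})$.

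It remains to represent $H$. The inactive colors take $\ell^2+3\ell+1$ tracks by Lemma~\ref{lem:colors}(b). For an active color $c$, name the groups of its layer by distinct binary words of the same length $O(\log\ell)$. For a position $j$ and a map $f:\{0,1\}\to\{+,-\}$, let $U_{j,f}$ be the set of elements whose sign is the image under $f$ of the $j$th bit of their group. No set $U_{j,f}$ contains a pair split by this layer, and every other pair lies in some $U_{j,f}$. Hence the graphs $G_c[U_{j,f}]$ cover exactly the edges of $H$ of color $c$. By Lemma~\ref{lem:colors}(a), they take $O(\log\ell)$ tracks. In total, $t_0=\ell^2+3\ell+1+O(r\log\ell)$ tracks suffice.\bbox
\end{proof}

\subsection{Families with few disjoint pairs}
\label{sec:families}

Fix a rational $q\in(0,1/2)$, and let $qM$ be an integer. Choose a map $h:[R]\to[M]$ and a set $A\subseteq[M]$ of size $qM$, uniformly and independently. Then $T=h^{-1}(A)$ has law $\mu_q$ and is independent of $A$. The next lemma turns intersecting families on $[M]$ into an almost intersecting family on $[R]$. Its bound does not depend on $R$.

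\begin{lemma}\label{lem:lift}
For each $h$, let $\cP_h$ be a family of subsets of $[M]$, no two of which are disjoint. Let
\[
\cA=\{T\subseteq[R]:\Pr[A\in\cP_h\mid h^{-1}(A)=T]\ge0.9\}.
\]
If $M$ is large enough in terms of $q$, then $\dis(\cA)\le\exp(-cM^{1/4})$, where $c>0$ depends only on $q$.
\end{lemma}

\begin{proof}
Given $(h,A)$, choose two independent uniform subsets $A'$ and $A''$ of $[M]\setminus A$, each of size $qM$. Put $T'=h^{-1}(A')$ and $T''=h^{-1}(A'')$. The pair $(T,T')$ has law $\nu_q$. The sets $A$ and $A'$ are not both in $\cP_h$, and $(h,A,A')$ has the same law as $(h,A',A)$. Therefore
\begin{equation}\label{eq:sym}
\dis(\cA)\le2\Pr[T\in\cA,\ A\notin\cP_h,\ T'\in\cA].
\end{equation}

Condition on a value $T\in\cA$. This does not change the law of $(A,A',A'')$. Let $y=\Pr[T'\in\cA\mid T]$ and $Y=\Pr[T'\in\cA\mid h,A]$, so that
\[
\E[Y^2\mid T]=\Pr[T',T''\in\cA\mid T].
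\]
Given also $A$, $A'$ and $A''$, the values $h(i)$ for $i\notin T$ are independent and uniform in $[M]\setminus A$. Thus $T'$ and $T''$ have law $\mu_b$ on $[R]\setminus T$, where $b=q/(1-q)$. Their coordinate pairs are independent, with correlation
\[
\rho=\frac{|A'\cap A''|-bqM}{b(1-b)(1-q)M}.
\]
The variable $|A'\cap A''|$ is hypergeometric with mean $bqM$. By Hoeffding's inequality~\cite{Hoeffding}, it is within $M^{3/4}$ of its mean, except with probability $2e^{-2\sqrt M}$. When it is, Theorem~\ref{thm:hyper} applies with $s=\min(b,1-b)\,b(1-b)(1-q)M^{1/4}$. Hence
\[
\E[Y^2\mid T]\le y^{2-2/s}+2e^{-2\sqrt M}\le2y^2+\zeta,
\qquad\text{where }\zeta=2^{1-s}+2e^{-2\sqrt M}.
\]
For the last inequality, note that $y^{2-2/s}$ is at most $2y^2$ if $y\ge2^{-s/2}$, and at most $2^{1-s}$ otherwise.

Since $T\in\cA$, we have $\Pr[A\notin\cP_h\mid T]\le0.1$. The Cauchy--Schwarz inequality gives
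\[
\Pr[A\notin\cP_h,\ T'\in\cA\mid T]\le\sqrt{0.1\,(2y^2+\zeta)}\le0.45\,y+\sqrt\zeta .
\]
We sum over $T\in\cA$ with weights $\mu_q(T)$ and use (\ref{eq:sym}). This gives $\dis(\cA)\le0.9\,\dis(\cA)+2\sqrt\zeta$, that is, $\dis(\cA)\le20\sqrt\zeta$.\bbox
\end{proof}

The second lemma is a variant of known junta approximations~\cite{DFR,FriedgutRegev,Lifshitz}. Its proof is the standard regularity argument, as in~\cite{Jones,Lifshitz}. We include it because we need a hypothesis that is polynomial in $\alpha$. Let $C$ be the constant of Theorem~\ref{thm:inv}.

\begin{lemma}\label{lem:junta}
For every $\alpha\in(0,1)$ there is an integer $j=j(q,\alpha)\ge1$ with the following property. If $\dis(\cA)\le\alpha^C/10$, then there are a set $J\subseteq[R]$ of size at most $j$ and a family $\cJ$, depending only on the coordinates in $J$, such that $\mu_q(\cJ)\le0.6$ and $\mu_q(\cA\setminus\cJ)\le2\alpha$.
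\end{lemma}

\begin{proof}
Take $\Delta$ and $\tau$ from Theorem~\ref{thm:inv}. For $I\subseteq J\subseteq[R]$, put $\cA_I=\{T\subseteq[R]\setminus J:I\cup T\in\cA\}$. Call $I$ \emph{irregular} if $\cA_I$ has a $(\Delta,\tau)$-influential coordinate, and \emph{regular} otherwise. Define $\Phi(J)=\sum_Q2^{-|Q\setminus J|}\widehat\cA(Q)^2$, which lies in $[0,1]$. For $J'\supseteq J$, Parseval's identity on the coordinates in $J$ gives
\[
\Phi(J')-\Phi(J)=\E_{I}\sum_{Q\subseteq[R]\setminus J}\big(2^{-|Q\setminus J'|}-2^{-|Q|}\big)\widehat{\cA_I}(Q)^2,
\]
where $I\subseteq J$ has law $\mu_q$.

Start with $J=\emptyset$. While the irregular sets have measure more than $\alpha$, add to $J$ one influential coordinate of $\cA_I$ for each irregular $I$. Such a step adds at most $2^{|J|}$ coordinates and increases $\Phi$ by at least $\alpha\tau2^{-\Delta}$. So the process stops with $|J|$ bounded in terms of $q$ and $\alpha$.

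Let $\cJ$ consist of the sets $T$ such that $T\cap J$ is regular and $\mu_q(\cA_{T\cap J})\ge\alpha$. Then $\mu_q(\cA\setminus\cJ)\le2\alpha$. Conditioning on the coordinates in $J$ and applying Theorem~\ref{thm:inv} gives $\dis(\cA)\ge\dis(\cJ)\,\alpha^C/2$, so $\dis(\cJ)\le0.2$. Both marginals of $\nu_q$ are $\mu_q$, so $\dis(\cJ)\ge2\mu_q(\cJ)-1$. Hence $\mu_q(\cJ)\le0.6$.\bbox
\end{proof}

\subsection{From games to systems}
\label{sec:systems}

Our centers are the points of the biased long code of Dinur and Safra~\cite{DinurSafra}. The limiting biases $1/2$ and $1-1/\sqrt2$ are those of the independent set reductions of Khot and Regev~\cite{KhotRegev} and of Khot, Minzer and Safra~\cite{KMS17}. The additional step is to hash the alphabet $[R]$ down to $[M]$, which makes the number of tracks independent of $R$.

\begin{proof}[of Theorem~\ref{thm:systems}]
Choose a rational $p_1$ with $p<p_1<1-2^{-1/d}$, and put $q=1-(1-p_1)^d$. Then $q<1/2$. Let $\delta=\exp(-M^{1/5})$ and $\alpha=\delta/20$. Take for $M_0$ a multiple of the denominator of $q$, so large that for all its positive multiples $M$, Lemma~\ref{lem:lift} applies and $\exp(-cM^{1/4})\le\alpha^C/10$. Let $j=j(q,\alpha)$ and $\theta=\alpha2^{-dj}$. Choose $\eta>0$ such that
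\[
p_1(1-\eta)^r\ge p\qquad\text{and}\qquad\eta<\alpha\theta^2/(dj^2).
\]
Finally, fix an alphabet size $R$ for which $d$-to-1 games are NP-hard with this $\eta$.

Given such a game, the centers are the pairs $z=(u,S)$. Here $u$ is the end in $U$ of a random edge, and $S\subseteq[dR]$ is an independent set with law $\mu_{p_1}$. To draw a tag for $z$, choose a random edge $e=uw$ conditioned on $u$. Then choose $(h,A)$ as in Section~\ref{sec:families}, conditioned on $h^{-1}(A)=\pi_e(S)$. The tag is $((w,h),A)$. Since $R$ and $M$ are constants, this system can be listed in polynomial time. Note that for each fixed $e$, the set $\pi_e(S)$ has law $\mu_q$.

Suppose that a labeling $\sigma$ satisfies a random edge with probability at least $1-\eta$. The set $P$ of tags $((w,h),A)$ with $h(\sigma(w))\in A$ is consistent. If $\sigma(u)\in S$ and the chosen edge is satisfied, then the tag lies in $P$. By Jensen's inequality, $\E_z[P(z)^r]\ge p_1(1-\eta)^r\ge p$.

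Conversely, suppose that $P$ is consistent and that $m=\Pr_z[P(z)\ge0.98]$ exceeds $\delta$. We show that the game has value more than $\eta$. For each $w\in W$, apply Lemma~\ref{lem:lift} to the families $\cP_h=\{A:((w,h),A)\in P\}$. This gives a family $\cA_w$ with $\dis(\cA_w)\le\alpha^C/10$. Lemma~\ref{lem:junta} then gives a set $J_w$ and a family $\cJ_w$.

For $u\in U$, let $\cF_u=\{S:P((u,S))\ge0.98\}$. Given an edge $e=uw$ with $\pi_e(S)\notin\cA_w$, the tag misses $P$ with probability more than $0.1$. So for each $S\in\cF_u$, such edges have conditional probability at most $0.2$ at $u$. For a random edge $e=uw$ and an independent $S$, it follows that
\[
\Pr[S\in\cF_u,\ \pi_e(S)\in\cJ_w]\ge0.8m-2\alpha\ge0.7m .
\]
The family $\cB_e=\{S:\pi_e(S)\in\cJ_w\}$ has $\mu_{p_1}$-measure at most $0.6$. Thus the covariance of the indicators of $\cF_u$ and $\cB_e$, averaged over $e$, is at least $0.7m-0.6m>2\alpha$. Each covariance is at most 1. So with probability at least $\alpha$ over $e$, the covariance is at least $\alpha$.

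Fix such an edge $e$. The family $\cB_e$ depends only on the at most $dj$ coordinates in $\pi_e^{-1}(J_w)$, so
\[
\alpha\le\sum_{\emptyset\ne Q\subseteq\pi_e^{-1}(J_w)}\widehat{\cF_u}(Q)\,\widehat{\cB_e}(Q).
\]
Since $|\widehat{\cB_e}(Q)|\le1$, some nonempty $Q\subseteq\pi_e^{-1}(J_w)$ has $|\widehat{\cF_u}(Q)|\ge\theta$.

Let $\Lambda_u$ be the union of all sets $Q$ with $|Q|\le dj$ and $|\widehat{\cF_u}(Q)|\ge\theta$. By Parseval's identity, $|\Lambda_u|\le dj/\theta^2$. Independently label each $u$ by a uniform element of $\Lambda_u$, and each $w$ by a uniform element of $J_w$, using any label when the set is empty. For each edge as above, $\pi_e(\Lambda_u)$ meets $J_w$, so the edge is satisfied with probability at least $\theta^2/(dj^2)$. The value of the game is thus at least $\alpha\theta^2/(dj^2)>\eta$.\bbox
\end{proof}

\section{APX-hardness in unit 2-interval graphs}
\label{sec:u2i}

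The NP-hardness proof in~\cite{FGO} for unit 2-interval graphs starts from planar graphs, and so gives no constant gap. We use a similar layout of intervals. The difference is that, for one kind of vertex, the two intervals are placed according to two unrelated indices. This lets us encode an arbitrary graph.

Given a graph $G$ on $[n]$, define $G^*$ as follows. For each $i\in[n]$, take a path $(a_i,b_i,c_i,d_i)$. For each ordered pair $(i,j)$ with $ij\in E(G)$, add a vertex $x_{ij}$ adjacent to $a_i$ and $d_j$.

\begin{lemma}\label{lem:u2i}
For every graph $G$, the complement of $G^*$ is a unit 2-interval graph, and a representation can be computed in linear time.
\end{lemma}

\begin{proof}
All intervals have length $4n-1$, and their left ends are as follows.
\[
\begin{array}{c|ccccc}
 & a_i & b_i & c_i & d_i & x_{ij}\\ \hline
I_1\ & i & \ 4n+i\ & i & \ 10n-i\ & \ 4n+i\\
I_2\ & \ 8n+i\ & \ 18n-i\ & \ 14n-i\ & \ 18n-i\ & \ 14n-j
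\end{array}
\]
Two intervals meet exactly when their left ends differ by less than $4n$. So two vertices with the same letter always meet. The same holds for the pairs of letters $ac$ and $bx$ (through $I_1$), $bd$ and $cx$ (through $I_2$), and $ad$ (through $I_2(a_i)$ and $I_1(d_j)$). For the other five pairs of letters, the only intersections are the following.
\begin{itemize}
\item $I_1(b_i)=I_1(x_{ij})$ meets $I_1(a_k)$ when $k>i$, and $I_2(a_k)$ when $k<i$.
\item $I_2(c_j)=I_2(x_{ij})$ meets $I_1(d_k)$ when $k<j$, and $I_2(d_k)$ when $k>j$.
\item $I_1(b_i)$ meets $I_1(c_k)$ when $k>i$, and $I_2(b_i)$ meets $I_2(c_k)$ when $k<i$.
\end{itemize}
The disjoint pairs are therefore exactly the edges of $G^*$.\bbox
\end{proof}

\begin{theorem}\label{thm:u2i}
MAXIMUM CLIQUE is APX-complete for unit 2-interval graphs given with a representation.
\end{theorem}

\begin{proof}
Membership in APX is proved in~\cite{FGO}. We reduce from MAXIMUM CUT in cubic graphs, which is APX-hard~\cite{AlimontiKann}. Let $G$ be a cubic graph on $[n]$. In $G^*$, give weight 3 to the vertices of the paths and weight 1 to the vertices $x_{ij}$. By Lemma~\ref{lem:u2i}, and by using twins for the weights, finding a heaviest independent set of $G^*$ is an instance of MAXIMUM CLIQUE in a unit 2-interval graph.

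Let $X\subseteq[n]$ define a cut of size $m$. Take $b_i$ and $d_i$ for $i\in X$, take $a_i$ and $c_i$ for $i\notin X$, and take every $x_{ij}$ with $i\in X$ and $j\notin X$. This is an independent set of weight $6n+m$.

Conversely, let $I$ be an independent set of weight $w$. If $I$ contains neither $a_i$ nor $d_i$, then it has weight at most 3 on the $i$th path. Replace this part of $I$ by $\{a_i,c_i\}$, and remove the at most three vertices $x_{ij}$ adjacent to $a_i$. This does not decrease the weight. So we may assume that $I$ contains $a_i$ or $d_i$ for every $i$. Put $X=\{i:a_i\notin I\}$. Each $x_{ij}\in I$ has $i\in X$ and $j\notin X$, so $X$ defines a cut of size at least $w-6n$.

Thus the optimum is $6n+m^*$, where $m^*$ is the size of a maximum cut. Since $m^*\ge3n/4$, this is at most $9m^*$, and we have an L-reduction.\bbox
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

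Assume that P${}\ne{}$NP. For any of the eight classes, let $f(t)$ be the infimum of the ratios achievable in polynomial time for MAXIMUM CLIQUE, when $t$ is fixed and a representation is given. Together with the algorithm of~\cite{FGO}, our results give the bounds below. They also hold for the weighted problem.

\begin{center}
\begin{tabular}{|l|c|l|}
\hline
\ Class & Bounds & \ Hardness from\\
\hline
\ All eight, $t\to\infty$\ \ & $(1-o(1))t\le f(t)\le t$ & \ unique games\\
\ All eight, $t\to\infty$ & \ $(2-\sqrt2-o(1))t\le f(t)\le t$\ \ & \ 2-to-1 games\\
\ Unit 2-interval & $1<f(2)\le2$ & \ MAXIMUM CUT\ \ \\
\hline
\end{tabular}
\end{center}

Theorem~\ref{thm:main} is asymptotic, and we have not tried to optimize its error term. It leaves room for lower-order improvements of the ratio $t$, and for better ratios when $t$ is small.

\begin{open}
What is the order of growth of $t-f(t)$? What is $f(2)$ for 2-interval graphs?
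\end{open}

In Lemma~\ref{lem:u2i}, one interval of $x_{ij}$ is placed between the two intervals of another vertex. This cannot be done when each vertex has one interval per track, and we do not settle the following cases raised in~\cite{FGO}.

\begin{open}
Is MAXIMUM CLIQUE APX-hard in unit 3-track or unit 3-circular track graphs? Is it NP-hard in unit 2-circular track graphs?
\end{open}

\end{document}
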